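\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Neumann problems for Hessian equations]{On Neumann problems for Hessian equations on manifolds with $(k-1)$-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Neumann problem for the $k$-Hessian equation on compact Riemannian manifolds of arbitrary curvature, assuming that some admissible function satisfies the boundary condition. The boundary is only required to be $(k-1)$-convex, with second fundamental form of rank at least $k-1$ when $k\ge3$. On every manifold whose boundary is not $(k-1)$-convex, we show that existence fails for suitable data. We also give a necessary and sufficient condition for solvability for all concave homogeneous Hessian operators when the boundary is strictly convex.
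\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\oM,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty smooth boundary, $\nu$ is the inner unit normal, and $\chi$ is a smooth symmetric $(0,2)$-tensor. Given $2\le k\le n$, $\phi\in C^\infty(\partial M)$ and $\psi\in C^\infty(\oM)$, we look for a function $u$ and a constant $c$ such that
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\sigma_k\big(\lambda(\chi+\nabla^2u)\big)=e^{\psi+c} &&\text{in } M,\\
&u_\nu=\phi &&\text{on }\partial M.
\end{aligned}\right.
\end{equation}
Here $\lambda$ denotes the eigenvalues with respect to $g$, and $\sigma_k$ is the $k$-th elementary symmetric polynomial. We call $u$ \emph{admissible} if $\lambda(\chi+\nabla^2u)$ lies in $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$ at every point of $\oM$.

In uniformly convex Euclidean domains, with $\chi=0$, Neumann and Robin problems were solved by Lions-Trudinger-Urbas \cite{LTU} for $k=n$, and by Ma-Qiu \cite{MQ} and Qiu-Xia \cite{QX} for all $k$, after work of Trudinger \cite{Tr} on balls. Chen-Zhang \cite{CZ} treated Hessian quotients, and Lyu \cite{Lyu} recently lowered the regularity of the data. Less is known without convexity. Jiang-Trudinger \cite{JT} allow strictly $(k-1)$-convex domains, but they need a strictly regular augmenting matrix, which must depend on the gradient, or a large Robin coefficient. For $k=2$, second derivative estimates in mean convex Euclidean domains were noted by Hung, Liu and Trudinger, as reported in \cite{Lyu}. On manifolds, Guan-Xiang \cite{GX} studied general operators when the boundary is umbilic and the metric is locally conformally flat near it.

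The closest result to ours is due to S.~Guo \cite[Theorem 1.1]{Guo}. He solves \eqref{main} when the sectional curvature is nonnegative, the boundary is strictly convex, and
\begin{equation}\label{sub}
\text{there is an admissible $\ul u\in C^\infty(\oM)$ with $\ul u_\nu=\phi$ on $\partial M$.}
\end{equation}
Condition \eqref{sub} is clearly necessary for the existence of a smooth admissible solution. We remove the curvature assumption and weaken the convexity of the boundary.

Let $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ be the principal curvatures of $\partial M$, positive for a Euclidean ball. The boundary is \emph{$(k-1)$-convex} if $\kappa\in\ol\Gamma_{k-1}$ everywhere, and \emph{strictly $(k-1)$-convex} if $\kappa\in\Gamma_{k-1}$ everywhere.

\begin{theorem}\label{thmA}
Suppose $\partial M$ is $(k-1)$-convex. If $k\ge3$, suppose also that at least $k-1$ principal curvatures are nonzero at each boundary point. If \eqref{sub} holds, then for every $\psi\in C^\infty(\oM)$ problem \eqref{main} has an admissible solution $u\in C^\infty(\oM)$ for exactly one constant $c$, and $u$ is unique up to an additive constant.
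\end{theorem}

Every strictly $(k-1)$-convex boundary satisfies these hypotheses. The convexity assumption cannot be relaxed on any manifold.

\begin{theorem}\label{thmB}
Suppose $\partial M$ is not $(k-1)$-convex. Then there are smooth $\chi,\phi,\psi$ satisfying \eqref{sub} such that \eqref{main} has no solution $u\in C^2(\oM)$ for any $c$.
\end{theorem}

\begin{corollary}
Let $k=2$, or let the second fundamental form of $\partial M$ have rank at least $k-1$ everywhere. Then \eqref{main} is solvable for all smooth data satisfying \eqref{sub} if and only if $\partial M$ is $(k-1)$-convex. For $k=2$ this means that the mean curvature of $\partial M$ is nonnegative.
\end{corollary}

\begin{remark}
(1) We do not decide the one remaining case: $k\ge3$, the boundary is $(k-1)$-convex, and at some point at most $k-2$ principal curvatures are nonzero.

(2) For $3\le k\le n-2$, Lyu \cite{Lyu} constructs strictly $(k-1)$-convex domains on which the problem $\sigma_k(D^2u)=1$, $u_\nu=\phi+c$ has no classical solution. Condition \eqref{sub} is not assumed there, so this does not conflict with Theorem \ref{thmA}.
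\end{remark}

Our method also applies to general operators. Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $F(A)=f(\lambda(A))$, where $f\in C^\infty(\Gamma)\cap C(\ol\Gamma)$ is symmetric and
\begin{align}
&f_i:=\partial f/\partial\lambda_i>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma;\label{f1}\\
&f\text{ is concave and homogeneous of degree one.}\label{f2}
\end{align}
Admissibility now refers to $\Gamma$. The following notion is due to Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz}; we state it in the form that we use.

\begin{definition}
An admissible $\ul u$ is a \emph{$\mathcal C$-subsolution} of $F(\chi+\nabla^2u)=\Psi$ if there is $R>0$ such that $F(\chi+\nabla^2\ul u+R\,e\otimes e)>\Psi$ at every point of $\oM$, for every unit vector $e$.
\end{definition}

\begin{theorem}\label{thmC}
Assume \eqref{f1}, \eqref{f2} and one of the following:
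\begin{enumerate}
\item[(a)] all principal curvatures of $\partial M$ are positive;
\item[(b)] $\Gamma=\Gamma_k$ with $k\ge2$, and $\partial M$ is strictly $(k-1)$-convex.
\end{enumerate}
Then the problem
\begin{equation}\label{mainF}
F(\chi+\nabla^2u)=e^{\psi+c}\ \text{ in }M,\qquad u_\nu=\phi\ \text{ on }\partial M
\end{equation}
has a smooth admissible solution for some $c$ if and only if the following holds. There are a constant $c'$ and smooth admissible functions $\ul u,\ol u$ with $\ul u_\nu=\ol u_\nu=\phi$, such that $F(\chi+\nabla^2\ol u)\le e^{\psi+c'}$ and $\ul u$ is a $\mathcal C$-subsolution of $F(\chi+\nabla^2u)=e^{\psi+c'}$. The constant $c$ is unique, and $u$ is unique up to an additive constant.
\end{theorem}

If $f(\lambda+te_i)\to\infty$ as $t\to\infty$ for all $\lambda\in\Gamma$ and all $i$, this criterion reduces to \eqref{sub}. Case (b) includes the Hessian quotients. The criterion and the continuity path are modelled on those of B.~Guo and Song \cite{GS} for closed manifolds.

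The main new step is to measure the Hessian against a metric that gives the normal direction three times its usual weight. We show that a large weighted maximum can occur only on the boundary and only in the normal direction. There the normal eigenvalue is essentially at least three times every tangential one, and this gives the right sign in the differentiated equation. The maximizing vector is not an eigenvector of the Hessian, so the usual treatment of third-order terms is not available. We use instead the infinitesimal rotations of \cite{CNS,ITW}. The correction of the mixed derivatives comes from \cite{LTU}, and the use of the subsolution in the tangential directions comes from \cite{GX}.

Section \ref{s2} collects algebraic lemmas and boundary formulas. Section \ref{s3} bounds the oscillation and the gradient. Section \ref{s4} reduces the second-order estimate to the normal direction, which is treated in Section \ref{s5}. The three theorems are proved in Section \ref{s6}.

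\section{Preliminaries}\label{s2}

We identify symmetric tensors with matrices by means of orthonormal frames. We write $A\in\Gamma$ for $\lambda(A)\in\Gamma$ and order eigenvalues as $\lambda_1\ge\dots\ge\lambda_n$. Put $G\cdot A=\tr(GA)$ and
\[
\Gamma^*=\{G: G\cdot A\ge0\text{ for all }A\in\Gamma\}.
\]
A nonzero $G\in\Gamma^*$ is positive semidefinite, and $G\cdot A>0$ for $A\in\Gamma$.

For $U\in\Gamma$, the derivative $DF=(F^{ij})$ at $U$ commutes with $U$ and has eigenvalues $0<f_1\le\dots\le f_n$. By \eqref{f2},
\begin{equation}\label{euler}
DF\cdot U=F(U),\qquad DF\cdot A\ge F(A)\quad\text{for }A\in\ol\Gamma.
\end{equation}
In particular $DF\in\Gamma^*$. We set
\[
\cF=\sum f_i\ge F(I)>0,\qquad \cQ=\sum f_i\lambda_i^2 .
\]

We use the following standard facts about $\sigma_k$ (see \cite{CNS,CW}); $(\lambda|i)$ denotes $\lambda$ with $\lambda_i$ omitted. The function $\sigma_k^{1/k}$ satisfies \eqref{f1} and \eqref{f2} on $\Gamma_k$. The restriction of $A\in\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. Conversely, if an $(n-1)\times(n-1)$ matrix $B$ lies in $\Gamma_{k-1}$, then $B\oplus t\in\Gamma_k$ for large $t$. For $\lambda\in\Gamma_k$,
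\begin{equation}\label{sk}
\sum_i\sigma_{k-1}(\lambda|i)=(n-k+1)\sigma_{k-1}(\lambda),\qquad
\lambda_1\sigma_{k-1}(\lambda|1)\ge\frac kn\sigma_k(\lambda).
\end{equation}

\begin{lemma}\label{rank}
Let $1\le j\le m$, and let $A\in\ol\Gamma_j$ and $0\ne G\in\Gamma_j^*$ be $m\times m$ matrices. Suppose $G\cdot A=0$ and $Ge=0$ for some unit vector $e$. Then $j\ge2$, $A\ge0$, and $A$ has rank at most $j-1$.
\end{lemma}

\begin{proof}
For $t\ge0$, the matrix $A+te\otimes e\in\ol\Gamma_j$ is orthogonal to $G$, so it lies on $\partial\Gamma_j$. In an eigenbasis of $A$ this gives $\sigma_j(\lambda)=0$ and $\sum_i\sigma_{j-1}(\lambda|i)e_i^2=0$. The terms of the sum are nonnegative, so $\sigma_{j-1}(\lambda|i)=0$ for some $i$. Hence $j\ge2$, and also $\sigma_j(\lambda|i)=0$.

By Rolle's theorem, if two consecutive coefficients of a real-rooted polynomial vanish, then so do all lower ones. Applied to $\prod_{l\ne i}(t+\lambda_l)$, this shows that $(\lambda|i)$ has at most $j-2$ nonzero entries (for $j=m$ this is immediate). So $\lambda$ has at most $j-1$ nonzero entries. Since $\lambda\in\ol\Gamma_j$, the polynomial $\prod_l(t+\lambda_l)$ then has nonnegative coefficients. It therefore has no positive root, and $A\ge0$.
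\end{proof}

The next lemma refines an inequality of Ma-Qiu \cite{MQ}. The point is that $\lambda_1$ does not appear in it.

\begin{lemma}\label{neg}
Let $F=\sigma_k^{1/k}$ with $k\ge2$, and let $U\in\Gamma_k$ have least eigenvalue $\lambda_n=-\ell<0$. Then for every unit vector $e$,
\[
F^{ij}e_ie_j\ge\frac{\ell^2}{2kn(\ell^2+|Ue|^2)}\,\cF .
\]
\end{lemma}

\begin{proof}
Fix $i<n$. Let $s_r$ be the $r$-th elementary symmetric polynomial of the entries other than $\lambda_i,\lambda_n$. Then $s_{k-2}>0$, and
\[
S_i:=\sigma_{k-1}(\lambda|i)=s_{k-1}-\ell s_{k-2},\qquad S_n:=\sigma_{k-1}(\lambda|n)=s_{k-1}+\lambda_is_{k-2}.
\]
Since $S_i>0$, we have $S_n\le s_{k-1}(1+|\lambda_i|/\ell)$. Newton's inequality gives $s_ks_{k-2}\le\frac{k-1}ks_{k-1}^2$. Hence
\[
S_iS_n=s_{k-1}^2+s_{k-2}\big(\sigma_k(\lambda)-s_k\big)\ge\frac{s_{k-1}^2}k\ge\frac{\ell^2S_n^2}{2k(\ell^2+\lambda_i^2)}.
\]
As $f_n\ge\cF/n$, we obtain $f_i\ge\ell^2\cF/\big(2kn(\ell^2+\lambda_i^2)\big)$, which also holds for $i=n$. Multiply by $e_i^2$, sum over $i$, and apply Jensen's inequality.
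\end{proof}

Let $h(X,Y)=-g(\nabla_X\nu,Y)$ be the second fundamental form of $\partial M$, extended by $h(\nu,\cdot)=0$. Fix $d\in C^\infty(\oM)$ that equals the distance to $\partial M$ near $\partial M$ and satisfies $|\nabla d|\le1$. Near the boundary $\nabla^2d(\nabla d,\cdot)=0$, and on the boundary $\nabla^2d=-h$. At boundary points we take $e_n=\nu$, and Greek indices run from $1$ to $n-1$. If $\nabla'$ is the connection of $\partial M$, then
\begin{equation}\label{gauss}
w_{\alpha\beta}=\nabla'_\alpha\nabla'_\beta w-h_{\alpha\beta}w_\nu\quad\text{on }\partial M .
\end{equation}

\begin{lemma}\label{bdry}
Suppose $\partial M$ satisfies the hypotheses of Theorem \ref{thmA}. There are constants $C,\delta_0>0$ such that the following hold for every $x\in\partial M$ and every $G\in\Gamma_k^*$ on $T_x\oM$ with $\tr G=1$.
\begin{enumerate}
\item $G\cdot h\ge-s-Cs^{-1}G_{nn}$ for all $0<s\le1$.
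\item If $G_{nn}\le\delta_0$ and $G\cdot h\le\delta_0$, then $G(e,e)\ge\delta_0$ for every unit vector $e\perp\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mu=\kappa+s(1,\dots,1)\in\Gamma_{k-1}$ and $m_\alpha=\sigma_{k-2}(\mu|\alpha)>0$. By \eqref{euler} for $\sigma_{k-1}^{1/(k-1)}$, we have $\sum m_\alpha\kappa_\alpha\ge0$, that is, $s\sum m_\alpha\le(k-1)\sigma_{k-1}(\mu)$. The identity $\sum m_\alpha\mu_\alpha^2=\sigma_1(\mu)\sigma_{k-1}(\mu)-k\sigma_k(\mu)$ then gives
\[
-k\sigma_k(\mu)\le|\mu|^2\sum m_\alpha\le(k-1)s^{-1}|\mu|^2\sigma_{k-1}(\mu).
\]
Therefore $(\mu,|\mu|^2/s)\in\Gamma_k$. Pairing the corresponding matrix with $G$ proves (1).

(2) Otherwise, compactness yields $x$, $G$ and a unit vector $e\perp\nu$ with $G\nu=Ge=0$ and $G\cdot h\le0$. Since $G\nu=0$, the tangential block of $G$ is a nonzero element of $\Gamma_{k-1}^*$, and so $G\cdot h=0$. Lemma \ref{rank} with $j=k-1$ shows that $k\ge3$ and that $h$ has rank at most $k-2$. This contradicts the hypothesis.
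\end{proof}

\begin{lemma}\label{extr}
Let $w\in C^2(\oM)$ attain its maximum at $x_0$. If $x_0\in\partial M$, assume $w_\nu(x_0)\ge0$. Then $\nabla^2w(x_0)\le0$.
\end{lemma}

\begin{proof}
In both cases $\nabla w(x_0)=0$. Taylor's formula gives $\nabla^2w(\xi,\xi)\le0$ for $\xi$ in an open half-space, and hence for all $\xi$.
\end{proof}

\section{Oscillation and gradient bounds}\label{s3}

Replacing $\chi$ by $\chi+\nabla^2\ul u$ and $u$ by $u-\ul u$, we may take $\ul u=0$ and $\phi=0$. Accordingly, in Sections \ref{s3}--\ref{s5}, $u$ is a smooth admissible solution of
\begin{equation}\label{eq}
F(U)=\Psi\ \text{ in }\oM,\qquad u_\nu=0\ \text{ on }\partial M,\qquad U:=\chi+\nabla^2u,
\end{equation}
where $\Psi>0$, and $u$ is normalized by $\min u=0$. We assume that there are $\theta,R>0$ such that
\begin{equation}\label{csub}
\chi-2\theta g\in\Gamma,\qquad F(\chi-2\theta g+R\,e\otimes e)\ge\Psi\quad\text{for all unit vectors }e.
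\end{equation}
The constants $C$, and those implied by $O(\cdot)$, depend only on $(\oM,g)$, $f$, $\chi$, $\theta$, $R$, and upper bounds for $\|\Psi\|_{C^2}$ and $1/\min\Psi$.

Let $L=F^{ij}\nabla_i\nabla_j$, with $F^{ij}$ evaluated at $U$. Differentiating \eqref{eq} and commuting derivatives, we get
\begin{equation}\label{diff}
|F^{ij}u_{lij}|\le C(1+|\nabla u|)\cF,\qquad L|\nabla u|^2\ge\cQ-C(1+|\nabla u|^2)\cF .
\end{equation}
Differentiating the boundary condition, we get
\begin{equation}\label{mixed}
u_{\alpha n}=h(e_\alpha,\nabla u),\qquad (|\nabla u|^2)_\nu=2h(\nabla u,\nabla u)\quad\text{on }\partial M .
\end{equation}

\begin{theorem}\label{C1}
We have $\osc u+\sup|\nabla u|\le C$.
\end{theorem}

\begin{proof}
Let $\Lambda=1+\osc u$. We first show that $|\nabla u|\le C\Lambda$, using a variant of the test function of \cite{GX}. Put $w=|\nabla u|^2$ and $z=(2\Lambda-u)e^{-Ad}$, where $A=1+2\sup|h|$. Then $\Lambda/C\le z\le C\Lambda$.

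By \eqref{mixed}, $(w/z)_\nu>0$ at boundary points where $w>0$. So a positive maximum of $w/z$ is attained at an interior point. At that point
\[
\nabla w=\frac wz\nabla z,\qquad Lw\le\frac wzLz\le Cw\Big(1+\frac{\sqrt w}\Lambda\Big)\cF,
\]
where we used $-Lu=DF\cdot\chi-\Psi\le C\cF$. For $e=\nabla u/|\nabla u|$, the first relation gives
\[
2\nabla^2u(e,e)\le-\frac{w}{2\Lambda}+A\sqrt w .
\]
If $\sqrt w/\Lambda$ is large, it follows that $\lambda_n\le-w/(8\Lambda)$. Then $\cQ\ge f_n\lambda_n^2\ge w^2\cF/(64n\Lambda^2)$, and \eqref{diff} gives $w^2/\Lambda^2\le Cw^{3/2}/\Lambda$. Thus $\sqrt w\le C\Lambda$ at the maximum point, and hence everywhere.

Since $\Gamma\subset\Gamma_1$, we have $\Delta u\ge-C$. Let $u_M$ be the mean of $u$. The Poincar\'e inequality and the boundary condition give
\[
\int_M|u-u_M|^2\le C\int_M|\nabla u|^2=-C\int_Mu\,\Delta u\le C\Lambda .
\]
If $\osc u\ge1$, then $|u-u_M|\ge\Lambda/4$ at some point. By the gradient bound, $|u-u_M|\ge\Lambda/8$ on a ball of fixed radius. Hence $\Lambda^2\le C\Lambda$.
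\end{proof}

\section{Second-order estimates}\label{s4}

No assumption on the shape of $\partial M$ is made in this section. By Theorem \ref{C1} and the Ricci identities,
\begin{equation}\label{comm}
U_{ij,l}=U_{il,j}+O(1),\qquad U_{ij,lm}=U_{lm,ij}+O(1+|U|).
\end{equation}
The function $v=g(\nabla u,\nabla d)$ vanishes on $\partial M$, and $v_\nu=u_{nn}$ there. So \eqref{gauss} gives $v_{\alpha\beta}=-h_{\alpha\beta}u_{nn}$. Expanding $v_{\alpha\beta}$ and using \eqref{mixed}, we find that on $\partial M$
\begin{equation}\label{third}
U_{\alpha n}=O(1),\qquad
U_{\alpha\beta,n}=(hU+Uh)_{\alpha\beta}-h_{\alpha\beta}U_{nn}+O(1).
\end{equation}

Next, take $e$ in \eqref{csub} to be an eigenvector of $U$ for $\lambda_1$. By \eqref{euler}, $-Lu\ge2\theta\cF-Rf_1$. Fix $\gamma>0$ so small that $\gamma|\nabla^2d|\le\theta$. Since $f_1\le\cQ/\lambda_1^2$,
\begin{equation}\label{Lsub}
L(\gamma d-u)\ge\theta\cF-R\cQ/\lambda_1^2 .
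\end{equation}

Let $\omega$ be the differential of $d$, and define
\begin{gather*}
\vartheta=\chi(\nabla d,\cdot)-\chi(\nabla d,\nabla d)\,\omega-\nabla^2d(\nabla u,\cdot),\\
W=U-\omega\otimes\vartheta-\vartheta\otimes\omega,\qquad b=g+2\,\omega\otimes\omega .
\end{gather*}
Then $g\le b\le3g$, and $W-U$ is an affine function of $\nabla u$ with fixed smooth coefficients. Near $\partial M$ we have $W(\xi,\xi)=U(\xi,\xi)$ whenever $\xi$ is parallel or orthogonal to $\nabla d$. On $\partial M$ we have $W_{\alpha n}=0$ by \eqref{mixed}.

For parameters $a\ge1$ and $0<\epsilon\le1$, put
\[
\eta=a(\gamma d-u)+\epsilon|\nabla u|^2 .
\]
Let $(x_0,\xi)$ maximize $e^\eta W(\xi,\xi)$ over all points of $\oM$ and all vectors with $b(\xi,\xi)=1$. Let $m=W(\xi,\xi)(x_0)$. Since $\tr U>0$,
\begin{equation}\label{Um}
|U(x_0)|\le C(1+m^+),\qquad\sup|U|\le e^{Ca}(1+m^+).
\end{equation}
All constants $C$ are independent of $a$ and $\epsilon$.

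\begin{theorem}\label{red}
There are constants $\epsilon_0,a_0,C_0$, with the same dependence as $C$, such that the following holds. If $\epsilon\le\epsilon_0$, $a\ge a_0$ and $m\ge C_0a^2/\epsilon$, then $x_0\in\partial M$ and $\xi=\pm\nu/\sqrt3$.
\end{theorem}

\begin{proof}
For $C_0$ large we have $m/2\le\lambda_1\le|U|\le Cm$ at $x_0$.

{\bf Case 1:} $x_0\in M$. Choose an orthonormal basis $e_i$ that diagonalizes $U$ and $DF$ at $x_0$, and extend it by parallel transport along geodesics from $x_0$.

\emph{Step 1: choice of a rotation.} Regard $b$ and $W$ as endomorphisms, and let $\zeta=b\xi$. By maximality $W\xi=m\zeta$, so $m\zeta_i=\lambda_i\xi_i+O(1)$. Hence
\begin{equation}\label{zeta}
\sum f_i\zeta_i^2\le C(\cQ+\cF)/m^2 .
\end{equation}
Put $y=|\zeta|^2\zeta/b(\zeta,\zeta)$. Then $|y_i|\le|\zeta_i|$, and
\begin{equation}\label{kant}
b(\xi,y)=b(y,y)=s:=\frac{|\zeta|^4}{b(\zeta,\zeta)}\ge\frac34 .
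\end{equation}
To see the inequality, which is a case of Kantorovich's, note that $b+3b^{-1}\le4$ and $g(b^{-1}\zeta,\zeta)=1$. Thus $4|\zeta|^2\ge b(\zeta,\zeta)+3\ge2\sqrt{3b(\zeta,\zeta)}$.

Let $q=a\nabla(\gamma d-u)(x_0)$, and define a skew-symmetric endomorphism $P$ by
\[
Pe_i=q_iy-y_iq .
\]
Then $|P|+|q|\le Ca$. In normal coordinates $x$ centered at $x_0$ and in the parallel frame, extend $\xi$ to the vector field $X=\xi+Px$. Let
\[
E=e^{\eta(x_0)-\eta}\,b(X,X).
\]
We have $W(X,X)\le mE$ near $x_0$, with equality at $x_0$. Hence at $x_0$
\begin{equation}\label{max}
m^{-1}L\big(W(X,X)\big)\le LE .
\end{equation}

\emph{Step 2: the left side of \eqref{max}.} Along the geodesic $\exp_{x_0}(t\xi)$, put $A_{ij}(t)=U(e^{tP}e_i,e^{tP}e_j)$. Since $e^{tP}$ is orthogonal, $F(A(t))=\Psi(\exp_{x_0}(t\xi))$. Concavity gives $\sum f_iA_{ii}''(0)\ge-C$, where
\[
A''_{ii}(0)=U_{ii,\xi\xi}+4(\nabla_\xi U)(e_i,Pe_i)+2U(Pe_i,Pe_i)-2\lambda_i|Pe_i|^2 .
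\]
On the other hand, differentiating along $\exp_{x_0}(te_i)$,
\[
\big(U(X,X)\big)_{ii}=U_{\xi\xi,ii}+4(\nabla_iU)(\xi,Pe_i)+2U(Pe_i,Pe_i).
\]
By \eqref{comm}, this equals $A_{ii}''(0)+2\lambda_i|Pe_i|^2+O(m+a)$.

The tensor $Z=W-U$ satisfies $Z=O(1)$ and $\nabla_iZ=O(1+|\lambda_i|)$. By \eqref{diff}, also $\sum f_i\nabla_i\nabla_iZ=O(\cF+\sum f_i|\lambda_i|)$. Since $\sum f_i|\lambda_i|\le\cQ+\cF$, we conclude that
\begin{equation}\label{left}
m^{-1}L\big(W(X,X)\big)\ge-C\cF-\frac{Ca^2}m(\cQ+\cF).
\end{equation}

\emph{Step 3: the right side of \eqref{max}.} At $x_0$,
\[
E_{ii}=-\eta_{ii}+\eta_i^2-4\eta_i\,b(\xi,Pe_i)+2b(Pe_i,Pe_i)+O(1+|\eta_i|+|Pe_i|).
\]
Write $\eta_i=q_i+r_i$, where $r_i=2\epsilon\sum_lu_lu_{li}=O\big(\epsilon(1+|\lambda_i|)\big)$. Put $t_i=1+|r_i|+a|\zeta_i|$. By \eqref{kant},
\[
E_{ii}\le-\eta_{ii}+(1-2s)q_i^2+C|q_i|t_i+Ct_i^2\le-\eta_{ii}+Ct_i^2,
\]
because $1-2s\le-\frac12$. With \eqref{zeta} this gives
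\[
LE\le-L\eta+C\epsilon^2\cQ+C\cF+\frac{Ca^2}{m^2}(\cQ+\cF).
\]
By \eqref{Lsub} and \eqref{diff}, $L\eta\ge(a\theta-C)\cF+(\epsilon-Ca/m^2)\cQ$. Combining these bounds with \eqref{max} and \eqref{left}, we obtain
\[
\Big(\epsilon-C\epsilon^2-\frac{Ca^2}m\Big)\cQ+\Big(a\theta-C-\frac{Ca^2}m\Big)\cF\le0 .
\]
This is impossible if $\epsilon_0$ is small and $a_0,C_0$ are large.

{\bf Case 2:} $x_0\in\partial M$. For $a_0$ large, \eqref{mixed} gives
\begin{equation}\label{etan}
\eta_\nu\ge a\gamma-C\ge a\gamma/2 .
\end{equation}
Both $W$ and $b$ are block diagonal for the splitting $T_{x_0}\partial M\oplus\mathbb R\nu$. So if $\xi$ is not normal, its normalized tangential part $\tau$ is also a maximizer. Extend $\tau$ by parallel transport along the normal geodesic. It stays orthogonal to $\nabla d$, so $b(\tau,\tau)=1$ and $W(\tau,\tau)=U(\tau,\tau)$ along the geodesic. By \eqref{third} and \eqref{etan},
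\[
0\ge U_{\tau\tau,n}+m\eta_\nu\ge(a\gamma/2-C)m .
\]
This is again impossible for $a_0$ large.
\end{proof}

Taking $a=a_0$ and $\epsilon=\epsilon_0$, and using \eqref{Um}, we obtain the following.

\begin{corollary}\label{cor}
We have $\sup_{\oM}|U|\le C\big(1+\sup_{\partial M}u_{\nu\nu}^+\big)$.
\end{corollary}

\section{Estimates of $u_{\nu\nu}$}\label{s5}

For general operators we use the differentiated equation at the point $x_0$. Arguments of this kind appear for conformal equations with umbilic boundary, for instance in \cite{JLL}.

\begin{theorem}\label{C2F}
Under hypothesis (a) or (b) of Theorem \ref{thmC}, $\sup|U|\le C$.
\end{theorem}

\begin{proof}
Suppose that the hypotheses of Theorem \ref{red} hold, and let $\mu=U_{nn}(x_0)=3m$. By maximality, $U(\tau,\tau)\le\mu/3$ for all unit tangential $\tau$ at $x_0$. Also, $e^\eta U(\nabla d,\nabla d)$ has a local maximum at $x_0$. Using \eqref{etan}, $U_{\alpha n}=O(1)$, and $|\eta_\alpha|\le C(a+\epsilon\mu)$, we get
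\[
U_{nn,n}\le-\tfrac12a\gamma\mu,\qquad|U_{nn,\alpha}|\le C\mu(a+\epsilon\mu).
\]
By \eqref{comm}, the second bound also holds for $U_{\alpha n,n}$.

Choose the $e_\alpha$ so that $(U_{\alpha\beta})$ is diagonal. The $(\alpha,n)$ entry of the identity $DF\,U=U\,DF$ gives $(\mu-U_{\alpha\alpha})F^{\alpha n}=O(\cF)$. Hence $|F^{\alpha n}|\le C\cF/\mu$. Insert these bounds and \eqref{third} into
\[
\Psi_n=F^{\alpha\beta}U_{\alpha\beta,n}+2F^{\alpha n}U_{\alpha n,n}+F^{nn}U_{nn,n},
\]
and divide by $\mu\cF$. The result is
\begin{equation}\label{point}
\frac{a\gamma}2\,\frac{F^{nn}}{\cF}+\frac{F^{\alpha\beta}}{\cF}\Big(h-2h\frac U\mu\Big)_{\alpha\beta}\le C\Big(\epsilon+\frac a\mu\Big).
\end{equation}

Now suppose the theorem fails. Then there is a sequence of solutions, with right-hand sides obeying the same bounds, for which $\sup|U|\to\infty$. By \eqref{Um}, we can pass to a subsequence and let $a\to\infty$ and $\epsilon\to0$ while keeping $m\ge C_0a^2/\epsilon$. We may assume that $x_0$ converges, and that at $x_0$
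\[
DF/\cF\to G\in\Gamma^*,\qquad U/\mu\to A\in\ol\Gamma .
\]
Then $\tr G=1$, $GA=AG$, and $G\cdot A=0$ by \eqref{euler}. Moreover $A\nu=\nu$, and $A\le\frac13$ on the tangent space of $\partial M$.

Inequality \eqref{point} forces $G_{nn}=0$, and so $G\nu=0$. In a tangential basis that diagonalizes both $G$ and $A$, it also gives
\begin{equation}\label{limit}
\sum_\alpha G_{\alpha\alpha}h_{\alpha\alpha}(1-2A_{\alpha\alpha})\le0 .
\end{equation}

In case (a) this is impossible, since $h_{\alpha\alpha}>0$ and $1-2A_{\alpha\alpha}\ge\frac13$.

In case (b), Lemma \ref{rank} gives $A\ge0$. Since $G\cdot A=0$, every product $G_{\alpha\alpha}A_{\alpha\alpha}$ vanishes, and \eqref{limit} reads $G\cdot h\le0$. But $h+t\,\nu\otimes\nu\in\Gamma_k$ for large $t$, so $G\cdot h=G\cdot(h+t\,\nu\otimes\nu)>0$. This is a contradiction.
\end{proof}

For $\sigma_k$, a barrier argument allows $\kappa$ to reach $\partial\Gamma_{k-1}$. Barriers for the normal derivative were used in \cite{LTU,MQ}, and Qiu-Zhang \cite{QZ} gave a direct one for $\sigma_2$ in dimension three.

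\begin{theorem}\label{C2k}
Let $F=\sigma_k^{1/k}$, and let $\partial M$ satisfy the hypotheses of Theorem \ref{thmA}. Then $\sup|U|\le C$.
\end{theorem}

\begin{proof}
Let $S=1+\sup|U|$. By Corollary \ref{cor}, it suffices to show that $u_{\nu\nu}\le C\sqrt S$ on $\partial M$.

Let $v=g(\nabla u,\nabla d)$, and fix $V\ge1$ with $|v|\le V\le C$. For large constants $N$ and $p_0$, put
\[
A=Ne^{NV}p_0\sqrt S,\qquad\rho(t)=\frac1N\log(1+At),\qquad\delta=\frac{e^{NV}-1}A\le\frac1{p_0}.
\]
Then $\rho(\delta)=V$, and on $[0,\delta]$
\[
\rho'\ge p_0\sqrt S,\qquad t\rho'\le1,\qquad\rho''=-N\rho'^2 .
\]
We claim that $v\le\rho(d)$ in the collar of width $\delta$. Since both functions vanish on $\partial M$, the claim gives $u_{\nu\nu}\le e^{NV}p_0\sqrt S$, as required. In the proof of the claim, $C$ does not depend on $N$ or $p_0$.

The claim holds on the boundary of the collar. If it fails, then $v-\rho(d)$ has an interior maximum, and we compute at that point. Let $e_n=\nabla d$, $p=\rho'(d)$ and $\ell=\max\{0,-\lambda_n\}$. The first-order condition gives
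\begin{equation}\label{touch}
Ue_n=pe_n+O(1).
\end{equation}
In particular $|Ue_n|\le2p$ for $p_0$ large. By \eqref{euler},
\begin{equation}\label{abs}
\sum f_i|\lambda_i|\le\Psi+2\ell\cF\le C(1+\ell)\cF .
\end{equation}
Together with \eqref{diff}, this gives $Lv\ge-C(1+\ell)\cF$.

Transport $h$ from the nearest boundary point along the normal geodesic. Then $\nabla^2d=-h+O(d)$, and $pd\le1$. So the inequality $Lv\le L\rho(d)$ yields
\begin{equation}\label{bar}
Np^2F^{nn}+p\,DF\cdot h\le C(1+\ell)\cF .
\end{equation}
Lemma \ref{bdry}(1) with $s=1/p$ gives $p\,DF\cdot h\ge-\cF-Cp^2F^{nn}$. For $N$ large we obtain
\begin{equation}\label{bar2}
Np^2F^{nn}\le C(1+\ell)\cF .
\end{equation}

{\bf Case 1:} $\ell\ge1$. Since $p^2\ge S\ge\ell$, Lemma \ref{neg} gives
\[
Cp^2F^{nn}\ge\min\{p^2,\ell^2\}\cF\ge\ell\cF .
\]
This contradicts \eqref{bar2} for $N$ large.

{\bf Case 2:} $\ell\le1$. For $p_0$ large, \eqref{bar} and \eqref{bar2} show that $G=DF/\cF$ satisfies the hypotheses of Lemma \ref{bdry}(2). The plane spanned by eigenvectors for $\lambda_1$ and $\lambda_2$ contains a unit vector $e\perp e_n$. Hence $f_2\ge F^{ij}e_ie_j\ge\delta_0\cF$.

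By \eqref{abs}, $|\lambda_2|\le C$, and therefore $|\lambda_i|\le C$ for all $i\ge2$. By \eqref{touch}, some eigenvalue of $U$ equals $p+O(1)$. For $p_0$ large it must be $\lambda_1$. Thus $\lambda_1\le2p$ and $\sigma_{k-1}(\lambda)\le Cp$. Now \eqref{sk} gives
\[
\frac{F^{nn}}{\cF}\ge\frac{f_1}{\cF}=\frac{\sigma_{k-1}(\lambda|1)}{(n-k+1)\sigma_{k-1}(\lambda)}\ge\frac{\Psi^k}{Cp^2}.
\]
This also contradicts \eqref{bar2} for $N$ large.
\end{proof}

\section{Existence and nonexistence}\label{s6}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmC}]
The condition in Theorem \ref{thmC} is necessary: take $\ul u=\ol u=u$ and $c'=c$.

For Theorem \ref{thmA}, take $F=\sigma_k^{1/k}$ and divide $\psi$ and $c$ by $k$. For $A\in\Gamma_k$ we have $\sigma_k(A+Re\otimes e)=\sigma_k(A)+R\sigma_{k-1}(A|_{e^\perp})\to\infty$ as $R\to\infty$, locally uniformly in $A$ and $e$. So the condition in Theorem \ref{thmC} holds with $\ol u=\ul u$ and $c'$ large. We can therefore prove existence for both theorems at once.

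As before, assume $\ul u=0$ and $\phi=0$. Put
\[
\psi_0=\log F(\chi+\nabla^2\ol u),\qquad\psi_t=(1-t)\psi_0+t(\psi+c'),
\]
so that $\psi_0\le\psi_t\le\psi+c'$ for $0\le t\le1$. Consider the problems
\begin{equation}\label{path}
\log F(\chi+\nabla^2u_t)=\psi_t+c_t\ \text{ in }\oM,\qquad(u_t)_\nu=0\ \text{ on }\partial M .
\end{equation}
At $t=0$ a solution is $(\ol u,0)$.

The linearization of \eqref{path} has the form $(w,s)\mapsto(a^{ij}w_{ij}-s,\,w_\nu)$ with $(a^{ij})>0$. It maps $(C^{2,\alpha}/\mathbb R)\times\mathbb R$ to $C^\alpha(\oM)\times C^{1,\alpha}(\partial M)$, and it is Fredholm of index zero \cite[Chapter 6]{GT}. If $(w,s)$ lies in its kernel, Lemma \ref{extr} applied to $\pm w$ gives $s=0$. The strong maximum principle and the Hopf lemma then show that $w$ is constant. So the linearization is invertible. By the implicit function theorem and Schauder theory, the set of $t$ for which \eqref{path} has a smooth admissible solution is open.

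Apply Lemma \ref{extr} to $\pm(u_t-\ol u)$. This gives
\[
\min(\psi_0-\psi_t)\le c_t\le\max(\psi_0-\psi_t)\le0 .
\]
Hence $\Psi=e^{\psi_t+c_t}$ is bounded in $C^2$, is bounded away from zero, and is at most $e^{\psi+c'}$. By compactness, \eqref{csub} holds with $\theta$ and $R$ independent of $t$. Theorem \ref{C1}, together with Theorem \ref{C2F} or Theorem \ref{C2k}, bounds $u_t-\min u_t$ in $C^2(\oM)$.

Since $f=0$ on $\partial\Gamma$, the eigenvalues stay in a compact subset of $\Gamma$, and the equation is uniformly elliptic. For concave uniformly elliptic equations with smooth data and a smooth oblique boundary condition, a $C^2(\oM)$ bound implies a $C^{2,\alpha}(\oM)$ bound for some $\alpha>0$ \cite{LT}. Schauder estimates then bound all higher derivatives. So the set of solvable $t$ is also closed, and it contains $t=1$.

Finally, let $(u_1,c_1)$ and $(u_2,c_2)$ be two admissible solutions. Lemma \ref{extr} applied to $\pm(u_1-u_2)$ gives $c_1=c_2$. Then $u_1-u_2$ solves a homogeneous linear elliptic equation with zero Neumann data, and so it is constant.
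\end{proof}

The proof of Theorem \ref{thmB} uses the fact that admissibility constrains the boundary values of a solution. For conformal equations, the failure of $C^2$ estimates at a boundary of negative mean curvature was shown by Li-Nguyen \cite{LN}.

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Step 1: the data.} Choose $p\in\partial M$ with $\kappa(p)\notin\ol\Gamma_{k-1}$. By separation of convex sets, there is a tangential tensor $G\in\Gamma_{k-1}^*$ at $p$ with $G\cdot h(p)<0$. Extend $G$ along $\partial M$ near $p$, with constant components in an orthonormal frame.

Take Fermi coordinates $x$ centered at $p$, with $x_n=d$, and let $B_r$ denote coordinate half-balls. Let $w$ be a compactly supported function of $|x|^2$ that equals $|x|^2$ near $p$. Then $w_\nu=0$ on $\partial M$. Fix $r,c_0>0$ so small that $\nabla^2w>0$ on $\ol B_{2r}$ and $G\cdot h\le-c_0$ on $B_r\cap\partial M$.

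Choose a smooth $\zeta\ge0$ supported in $B_r$ with $\zeta(p)=1$. Fix $\delta>0$ so small that $\ul u=w-\delta\zeta d$ satisfies $\nabla^2\ul u>0$ on $\ol B_{2r}$. Choose a smooth $\mu\ge0$ that vanishes on $B_r$ and is so large outside $B_{2r}$ that $\mu g+\nabla^2\ul u>0$ on $\oM$. For $\epsilon>0$, set
\[
\chi=(\mu+\epsilon)g,\qquad\phi=-\delta\zeta,\qquad e^\psi=\sigma_k(\lambda(\chi)).
\]
Then \eqref{sub} holds. Suppose that $u\in C^2(\oM)$ solves \eqref{main} for some $c$. We derive a contradiction for small $\epsilon$; the constants $C$ below do not depend on $\epsilon$, $u$ or $c$.

\emph{Step 2: $u$ is subharmonic.} Since $\phi\le0$, Lemma \ref{extr} gives $\nabla^2u\ge0$ at a minimum point of $u$. So $c\ge0$, and $U=\chi+\nabla^2u$ lies in $\Gamma_k$ at that point. As $\sigma_k(\lambda(U))>0$ and $\oM$ is connected, $U\in\Gamma_k$ everywhere. Maclaurin's inequality now gives $\tr U\ge e^{c/k}\tr\chi\ge\tr\chi$, that is, $\Delta u\ge0$. Normalize $u$ so that $\max u=u(x_0)=0$, where $x_0\in\partial M$.

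\emph{Step 3: the boundary constraint.} The tangential block of $U$ lies in $\Gamma_{k-1}$. By \eqref{gauss}, on $B_r\cap\partial M$ this block equals $\epsilon g+\nabla'^2u+\delta\zeta h$. Pairing it with $G$, we get
\begin{equation}\label{constraint}
c_0\delta\zeta\le C\epsilon+G\cdot\nabla'^2u\quad\text{on }B_r\cap\partial M .
\end{equation}
If $x_0\in B_r$, then $\nabla'^2u(x_0)\le0$, and so $|u_\nu(x_0)|=\delta\zeta(x_0)\le C\epsilon$. If $x_0\notin B_r$, then $u_\nu(x_0)=0$.

Let $H$ be the harmonic function equal to $-u$ on $\partial M$, so that $0\le H\le-u$. Fix a small $d_0>0$. The Poisson kernel has a positive lower bound on $\{d=d_0\}\times\partial M$, so $CH\ge\int_{\partial M}|u|$ on $\{d=d_0\}$. In the collar $\{d<d_0\}$, compare $H$ with the harmonic function that equals $0$ on $\partial M$ and $1$ on $\{d=d_0\}$. The Hopf lemma gives $CH\ge d\int_{\partial M}|u|$ there. Since $u(x_0)=0$, it follows that
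\[
\int_{\partial M}|u|\le C|u_\nu(x_0)|\le C\epsilon .
\]
Finally, multiply \eqref{constraint} by $\zeta$ and integrate by parts twice on $\partial M$:
\[
c_0\delta\int_{\partial M}\zeta^2\le C\epsilon+C\int_{\partial M}|u|\le C\epsilon .
\]
The left side is a fixed positive number, so this is false for small $\epsilon$.
\end{proof}

\begin{example}
Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with strictly $(k-1)$-convex boundary, not necessarily convex. For every $\psi\in C^\infty(\ol\Omega)$ there is a constant $c$ such that the problem
\[
\sigma_k(\lambda(D^2u))=e^{\psi+c}\ \text{ in }\Omega,\qquad u_\nu=-1\ \text{ on }\partial\Omega
\]
has a smooth admissible solution.
\end{example}

\begin{proof}
For $t$ large and then $\delta$ small, $\rho=-d+td^2$ is admissible in $\{d\le2\delta\}$, and $\rho\le-\delta/2$ in $\{\delta\le d\le2\delta\}$. Let $q=\epsilon|x|^2-\delta/4$, with $\epsilon>0$ so small that $q\le-\delta/8$ in $\Omega$. Define $\ul u$ to be a regularized maximum of $\rho$ and $q$ in $\{d\le2\delta\}$, and to be $q$ elsewhere. The Hessian of a regularized maximum is a convex combination of the two Hessians plus a nonnegative matrix, so $\ul u$ is admissible. It equals $\rho$ near $\partial\Omega$, so $\ul u_\nu=-1$. Now apply Theorem \ref{thmA}.
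\end{proof}

\end{document}
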